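\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}
\usepackage[mathscr]{euscript}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}

\def\eps{\varepsilon}
\def\Ri{\mathcal R}
\def\C{\mathscr C}
\def\K{\mathscr K}
\def\U{\mathscr U}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\diam{\operatorname{diam}}
\def\cat{\mathrm{CAT}}

\title[A Short Proof of Latschev-type Reconstruction]{A Short Proof of the Latschev-type Reconstruction Theorem for Spaces\\ of Curvature Bounded Above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

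\begin{abstract}
Komendarczyk, Majhi and Tran proved that a compact geodesic subspace $X\subset\R^N$ of curvature bounded above is homotopy equivalent to the Vietoris--Rips complex of a Hausdorff--close sample, taken in a path metric. We give a short proof with the same hypotheses and constants. The small open convex subsets of $X$ form a good cover. Once the vertices of the Vietoris--Rips complex are replaced by the pairs of a correspondence, the same sets define a cover of the complex by cones, and the two covers have the same nerve. The proof uses the Nerve Theorem and one triangle comparison. It does not pass through Hausmann's theorem, barycentric subdivisions or homotopy groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A basic task in shape reconstruction is to recover the homotopy type of an unknown space $X$ from a noisy sample $S$. For $X\subset\R^N$, the classical guarantees require positive reach or $\mu$--reach, and a single cusp can make both vanish. Komendarczyk, Majhi and Tran \cite{KMT} obtained a guarantee that allows cusps. They bound the curvature of the intrinsic metric of $X$ from above, and they measure distances in $S$ along chains of short steps. The purpose of this note is to give a simpler proof of their main theorem.

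\begin{restatable}[Euclidean Reconstruction for Curvature $\leq\kappa$]{theoremmain}{mainRips}\label{thm:main}
Let $X\subset\R^N$ be a compact geodesic subspace with curvature $\leq\kappa$. Suppose that
\[
0<\xi\leq\tfrac1{14},\qquad 0<\eps\leq\beta<\frac{\Delta(X)}{1+2\xi},\qquad \delta^\eps_{2\xi\beta}(X)\leq1+\frac{\xi}{1+\xi}.
\]
Then $\Ri^\eps_\beta(S)\simeq X$ for every compact $S\subset\R^N$ with $d_H(X,S)<\frac12\xi\eps$.
\end{restatable}

This is \cite[Theorem A]{KMT}. Here $\Ri^\eps_\beta(S)$ is the Vietoris--Rips complex of $S$ in the $\eps$--path metric (Definition~\ref{def:path}), $\delta^\eps_R(X)$ is the large scale distortion (Definition~\ref{def:distortion}), and $\Delta(X)$ is the convexity radius, capped at $\pi/(4\sqrt\kappa)$ when $\kappa>0$. As in \cite{KMT}, we deduce the theorem from a statement about abstract metric spaces.

\begin{restatable}[Latschev's Theorem with Two Scales]{theoremmain}{mainLatschev}\label{thm:latschev}
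Let $(X,d_X)$ be a compact geodesic space with curvature $\leq\kappa$, and let $0<D<\Delta(X)$. Let $(S,d_S)$ be a metric space, $\beta>0$, and $\C\subset X\times S$ a correspondence such that
\[
d_X(x,x')<\tfrac34D\quad\Rightarrow\quad d_S(s,s')<\beta\quad\Rightarrow\quad d_X(x,x')<D
\]
for all $(x,s),(x',s')\in\C$. Then $\Ri_\beta(S)\simeq X$.
\end{restatable}

The idea is to build the complex on $\C$ instead of $S$. This only duplicates vertices, so the homotopy type does not change. Now each vertex lies over one point of $X$, and each point of $X$ has a vertex over it. Hence subsets of $X$ determine subcomplexes with exactly the same pattern of intersections. We apply this to the open convex sets of diameter at most $D$. By the second implication, the resulting subcomplexes cover the complex. By the first, each of them is a cone, because such a convex set lies within $\frac34D$ of one of its own points. The Nerve Theorem then identifies both spaces with the same nerve.

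\subsection{Background on Latschev's Theorem}
Hausmann \cite{Hausmann} showed that $\Ri_\beta(X)\simeq X$ when $X$ is a closed Riemannian manifold and $\beta$ is small. Latschev \cite{Latschev} extended this to samples sufficiently close to $X$ in the Gromov--Hausdorff distance. Majhi \cite{MajhiManifold} supplied explicit constants, and \cite{KMT} adapts his method to curvature $\leq\kappa$. That method shows that a map $\Ri_{(1-2\xi)\beta}(X)\to\Ri_\beta(S)$ is bijective on homotopy groups and then applies Whitehead's theorem. Injectivity comes from a functorial form of Hausmann's theorem. For surjectivity, spheres are subdivided and the new vertices are sent to circumcenters. These are controlled by the Jung theorem of Lang and Schroeder \cite{LS} and by an estimate for circumcenters of nested sets.

Three recent papers generalize the result. Oudot and Waas \cite{OW} prove a persistent version with sharper constants, using metric thickenings and shrinking maps defined on subdivisions. Halder, Sau and Sen \cite{HSS} prove an equivariant version. Komendarczyk \cite{Kom} axiomatizes the properties of circumcenters and constructs explicit homotopy inverses, which removes Whitehead's theorem. He derives Hausmann's theorem by iterated barycentric subdivision and an approximation lemma for discontinuous maps, and for curvature $\leq\kappa$ he takes the required centers from \cite[Lemma 3.4]{KMT}. The two-scale form of the hypothesis in Theorem~\ref{thm:latschev} already appears in \cite[Theorem 6.1]{Kom}; our contribution is the proof.

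All these quantitative proofs have two stages: a Hausmann theorem for $X$, and a comparison between the complexes of $X$ and of $S$. Ours has one stage. Moreover, a center serves here only as the apex of a cone, so centers of different sets never have to be compared. The remaining geometry fits into Lemmas~\ref{lem:hull} and~\ref{lem:center}, both proved in full below.

\subsection{Related works on reconstruction by covers}
Comparing covers of $X$ and of $\Ri_\beta(S)$ through a common nerve is Latschev's original strategy \cite{Latschev}; see also Leme\v z and Virk \cite{LV}. There the sample must be close enough to preserve the intersection pattern of a chosen cover, the pieces are contracted by a separate multi-step argument, and the conclusion is qualitative. In our proof, passing to $\C$ makes the nerves equal automatically, and the pieces are cones. The cover by open convex sets of small diameter comes from Virk's proof of Hausmann's theorem \cite{Virk}. The path metric comes from \cite{FKMW,MajhiGraph}. For reconstruction under conditions on the reach or $\mu$--reach, see \cite{NSW,CCL,ALS}.

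\section{Preliminaries}
We fix the conventions, which follow \cite{KMT}, and state the standard facts that we use.

\subsection{Geodesic Spaces and Convexity}\label{sec:convex}
Let $(X,d)$ be a compact \emph{geodesic} space, so that any $x,y\in X$ are joined by a path of length $d(x,y)$. We write $\B(x,r)$ for the open ball. A set $U\subset X$ is \emph{convex} if any two of its points are joined by exactly one shortest path in $X$, and this path stays in $U$. Intersections of convex sets are convex. By the Arzel\`a--Ascoli theorem and uniqueness, shortest paths in a convex set depend continuously on their endpoints. Thus a non-empty convex set is contractible, along the shortest paths to one of its points.

\begin{definition}[Convexity Radius]
The \emph{convexity radius} $\rho(X)$ is the supremum of the numbers $r$ such that all open balls of radius less than $r$ are convex.
\end{definition}

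\subsection{Upper Curvature Bounds}
Let $M_\kappa$ be the complete simply connected surface of constant curvature $\kappa$. Consider a geodesic triangle in $X$ with vertices $c,a,u$, of perimeter less than $2\pi/\sqrt\kappa$ if $\kappa>0$. Let $\bar c,\bar a,\bar u\in M_\kappa$ have the same pairwise distances. For $y$ on the side $[c,a]$, let $\bar y\in[\bar c,\bar a]$ satisfy $d(\bar c,\bar y)=d(c,y)$.

\begin{definition}[Curvature $\leq\kappa$]
The space $X$ has \emph{curvature $\leq\kappa$} if
\begin{equation}\label{eq:comparison}
d(y,u)\leq d(\bar y,\bar u)
\end{equation}
for every such triangle contained in a convex ball and every $y\in[c,a]$.\footnote{We need this only in balls of radius less than $\rho(X)$, where it also follows from the usual local definition. Indeed, a closed ball of such a radius is then compact, uniquely geodesic and locally $\cat(\kappa)$, hence $\cat(\kappa)$ \cite[II.4.9 and II.4.12]{BH}.} We put $\Delta(X)\coloneqq\rho(X)$ if $\kappa\leq0$, and $\Delta(X)\coloneqq\min\{\rho(X),\pi/(4\sqrt\kappa)\}$ if $\kappa>0$.
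\end{definition}

Inequality \eqref{eq:comparison} remains true when $\kappa$ is increased, provided the perimeter condition still holds \cite[Theorem II.1.12]{BH}.

\subsection{Hausdorff Distance and Correspondences}
For $A\subset\R^N$, let $A^\eps$ be the set of points at Euclidean distance less than $\eps$ from $A$. The \emph{Hausdorff distance} $d_H(A,B)$ is the infimum of the $\eps$ with $A\subset B^\eps$ and $B\subset A^\eps$. A \emph{correspondence} is a subset $\C\subset X\times S$ that projects onto both factors.

\subsection{Simplicial Complexes and Nerves}
We use the same symbol for a simplicial complex and its geometric realization. The simplices of the \emph{Vietoris--Rips complex} $\Ri_\beta(S)$ are the non-empty finite subsets of $S$ of diameter less than $\beta$. The simplices of the \emph{nerve} of a family $(Y_i)_{i\in I}$ are the non-empty finite sets $J\subset I$ with $\bigcap_{i\in J}Y_i\neq\emptyset$.

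\begin{theorem}[Nerve Theorem]\label{thm:nerve}
Let $(Y_i)_{i\in I}$ be an open cover of a paracompact space $Y$, or a cover of a simplicial complex $Y$ by subcomplexes. If every non-empty intersection of finitely many $Y_i$ is contractible, then $Y$ is homotopy equivalent to the nerve.
\end{theorem}

The set $I$ may be infinite. The two cases are \cite[Corollary 4G.3]{Hatcher} and \cite[Theorem 10.6]{Bjorner}; see also \cite{BKRR}.

\section{Latschev's Theorem Through a Cover by Cones}
In this section $(X,d)$ is a compact geodesic space with curvature $\leq\kappa$, and $0<D<\Delta(X)$. Let
\[
\U\coloneqq\{U\subset X\mid U\text{ is non-empty, open and convex, and }\diam U\leq D\}.
\]

\subsection{Convex Neighborhoods}
Versions of the first lemma appear in \cite{Virk} and \cite[Proposition 3.1]{HSS}. Compactness allows a quick proof.

\begin{lemma}[Convex Neighborhood]\label{lem:hull}
Every non-empty finite set $A\subset X$ with $\diam A<D$ lies in a member of $\U$.
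\end{lemma}
\begin{proof}
Fix $r$ with $\diam A<r<D$. The set $U=\bigcap_{a\in A}\B(a,r)$ is open and convex, and it contains $A$. If $U$ has a point at distance at least $D-r$ from $A$, add that point to $A$ and recompute $U$. This preserves $\diam A<r$. The added points are $(D-r)$--separated, so by compactness the process stops. At that stage each $u\in U$ is within $D-r$ of some $a\in A$, and $a$ is within $r$ of every point of $U$. Hence $\diam U\leq D$.
\end{proof}

\subsection{A Jung-type Estimate}
The second lemma is a dimension-free case of the bound of Lang and Schroeder \cite{LS}. We prove it directly, by the familiar device of moving a candidate center toward a farthest point (compare \cite{BC}).

\begin{lemma}[Center]\label{lem:center}
Every $U\in\U$ contains a point $c$ with $U\subset\B(c,\frac34D)$.
\end{lemma}
\begin{proof}
Since $D<\Delta(X)$, the set $U$ lies in a convex ball and $\kappa<(\pi/4D)^2$. Increase $\kappa$ to this value and rescale. We may thus assume that $D=\pi/4$ and that triangles in $U$ satisfy \eqref{eq:comparison} with respect to the unit sphere in $\R^3$. Put
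\[
r(c)\coloneqq\sup_{u\in U}d(c,u),\qquad R\coloneqq\inf_{c\in U}r(c)\leq D.
\]
We must show that $R<\frac34D$, so assume $R>0$ and fix $0<t<R$.

Take $c,a\in U$ with $\ell\coloneqq d(c,a)>t$, and let $y\in U$ be the point of $[c,a]$ at distance $t$ from $c$. On the unit sphere, $(\sin\ell)\,\bar y=\sin(\ell-t)\,\bar c+(\sin t)\,\bar a$. For any $u\in U$, taking the inner product with $\bar u$ and using \eqref{eq:comparison} gives
\[
\sin\ell\,\cos d(y,u)\geq\sin(\ell-t)\cos d(c,u)+\sin t\,\cos d(a,u).
\]
Take the infimum over $u$. Since $r(y)\geq R$, $d(c,u)\leq r(c)$ and $d(a,u)\leq D$, we get
\[
\sin\ell\,\cos R\geq\sin(\ell-t)\cos r(c)+\sin t\,\cos D.
\]
We can choose $c$ with $r(c)$ arbitrarily close to $R$, and then $a$ with $\ell$ arbitrarily close to $r(c)$. Therefore
\[
\bigl(\sin R-\sin(R-t)\bigr)\cos R\geq\sin t\,\cos D.
\]
Dividing by $t$ and letting $t\to0$ yields $\cos^2R\geq\cos D=1/\sqrt2$. Hence
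\[
\cos2R\geq\sqrt2-1>\tfrac\pi8>\sin\tfrac\pi8=\cos\tfrac{3\pi}8,
\]
and so $R<\frac{3\pi}{16}=\frac34D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:latschev}}
\mainLatschev*
\begin{proof}
Let $p\colon\C\to S$ be the projection. Let $\K$ be the complex whose simplices are the finite sets $\sigma\subset\C$ for which $p(\sigma)$ is a simplex of $\Ri_\beta(S)$. Choose $j\colon S\to\C$ with $pj=\mathrm{id}$. Both $p$ and $j$ are simplicial. For each simplex $\sigma$ of $\K$, the set $\sigma\cup jp(\sigma)$ has the same projection as $\sigma$, so it is a simplex too. Thus $jp\simeq\mathrm{id}$ by the straight-line homotopy, and $\K\simeq\Ri_\beta(S)$.

\smallskip
\noindent{\bf Two Covers.\ }
For $U\subset X$, let $\K_U$ consist of the simplices of $\K$ all of whose vertices $(x,s)$ have $x\in U$. Then
\[
\K_U\cap\K_V=\K_{U\cap V},\qquad\text{and}\qquad\K_U\neq\emptyset\iff U\neq\emptyset,
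\]
the latter because $\C$ projects onto $X$. So $\U$ and $(\K_U)_{U\in\U}$ have the same nerve $\mathscr N$. By Lemma~\ref{lem:hull} applied to single points, $\U$ covers $X$. By the second implication in the hypothesis, each simplex of $\K$ lies over a finite subset of $X$ of diameter less than $D$. So, by the same lemma, $(\K_U)_{U\in\U}$ covers $\K$.

\smallskip
\noindent{\bf Cones.\ }
Let $U\in\U$. Take $c\in U$ from Lemma~\ref{lem:center} and choose $z\in S$ with $(c,z)\in\C$. Every vertex $(x,s)$ of $\K_U$ has $d_X(c,x)<\frac34D$, and hence $d_S(z,s)<\beta$ by the first implication. Adding $(c,z)$ to a simplex of $\K_U$ therefore gives a simplex of $\K_U$. So $\K_U$ is a cone, and both $\K_U$ and $U$ are contractible.

\smallskip
\noindent{\bf Conclusion.\ }
A non-empty intersection of finitely many members of $\U$ is again a member of $\U$. Theorem~\ref{thm:nerve} thus applies to both covers, and
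\[
\Ri_\beta(S)\simeq\K\simeq\mathscr N\simeq X.\qedhere
\]
\end{proof}

\section{Reconstruction from a Hausdorff--close Sample}
For $Y\subset\R^N$, let $d^L_Y(y,y')$ be the infimum of the lengths of paths in $Y$ from $y$ to $y'$. We call $X\subset\R^N$ a \emph{compact geodesic subspace} if $(X,d^L_X)$ is a compact geodesic space. This is the standing assumption of \cite[Section 4]{KMT}, and the curvature bound and $\Delta(X)$ refer to this metric. The identity $(X,d^L_X)\to(X,\|\cdot\|)$ is a continuous bijection from a compact space to a Hausdorff space, so the two topologies on $X$ agree.

\subsection{Path Metric and Distortion}
\begin{definition}[Path Metric]\label{def:path}
An \emph{$\eps$--path} in $S\subset\R^N$ is a sequence $s_0,\dots,s_n\in S$ with $\|s_i-s_{i-1}\|<\eps$ for all $i$. Its length is $\sum_i\|s_i-s_{i-1}\|$. Let $d^\eps_S(s,s')$ be the infimum of the lengths of $\eps$--paths from $s$ to $s'$. We write $\Ri^\eps_\beta(S)$ for the Vietoris--Rips complex of $(S,d^\eps_S)$ at scale $\beta$.
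\end{definition}

\begin{definition}[Large Scale Distortion \cite{KMT}]\label{def:distortion}
For $\eps,R>0$, put
\[
\delta^\eps_R(X)\coloneqq\sup\left\{\frac{d^L_X(x,x')}{d^L_{X^\eps}(x,x')}\;\middle|\;x,x'\in X,\ d^L_X(x,x')\geq R\right\}.
\]
\end{definition}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to check the hypothesis of Theorem~\ref{thm:latschev}. The two estimates involved are known; see \cite[Proposition 4.6]{MajhiGraph}, \cite[Proposition 5.4]{KMT} and \cite[Propositions 3.5 and 3.8]{Kom}. We include their proofs.

\mainRips*
\begin{proof}
The set $\C\coloneqq\{(x,s)\in X\times S\mid\|x-s\|<\frac12\xi\eps\}$ is a correspondence. Put $D\coloneqq(1+2\xi)\beta<\Delta(X)$. The condition $\xi\leq\frac1{14}$ says exactly that $\frac34D\leq(1-2\xi)\beta$. By Theorem~\ref{thm:latschev}, it suffices to show for $(x,s),(x',s')\in\C$ that
\[
d^L_X(x,x')<(1-2\xi)\beta\quad\Rightarrow\quad d^\eps_S(s,s')<\beta\quad\Rightarrow\quad d^L_X(x,x')<(1+2\xi)\beta.
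\]
Write $\ell\coloneqq d^L_X(x,x')$.

\smallskip
\noindent{\bf First Implication.\ }
Let $n$ be the least integer greater than $\ell/((1-\xi)\eps)$. Cut a shortest path from $x$ to $x'$ into $n$ equal parts, at points $x=x_0,\dots,x_n=x'$. Choose $(x_i,s_i)\in\C$ with $s_0=s$ and $s_n=s'$. Then $\|s_i-s_{i-1}\|<\ell/n+\xi\eps<\eps$, so the $s_i$ form an $\eps$--path, and
\[
d^\eps_S(s,s')\leq\ell+n\xi\eps\leq\frac{\ell}{1-\xi}+\xi\eps.
\]
In particular, $d^\eps_S$ is finite. If $\ell<(1-2\xi)\beta$, then $\ell<(1-\xi)^2\beta$, and the right side is less than $(1-\xi)\beta+\xi\beta=\beta$.

\smallskip
\noindent{\bf Second Implication.\ }
Take an $\eps$--path $s=s_0,\dots,s_n=s'$ of length less than $\beta$. The polygonal path through $x,s_0,\dots,s_n,x'$ has length less than $\beta+\xi\eps\leq(1+\xi)\beta$. Each of its points is within $\frac12\eps$ of a vertex, and each vertex is within $\frac12\xi\eps$ of $X$, so the path lies in $X^\eps$. If $\ell<2\xi\beta$, there is nothing to prove. Otherwise
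\[
\ell\leq\delta^\eps_{2\xi\beta}(X)\,d^L_{X^\eps}(x,x')<\frac{1+2\xi}{1+\xi}\,(1+\xi)\beta=(1+2\xi)\beta.\qedhere
\]
\end{proof}

\section{More on Abstract Samples and Stability}
Theorem~\ref{thm:latschev} also gives the abstract reconstruction and stability theorems of \cite{KMT}. Let $X$ be a compact geodesic space with curvature $\leq\kappa$, let $0<\xi\leq\frac1{14}$, and let $0<(1+2\xi)\beta<\Delta(X)$. A metric space $S$ is \emph{$(\xi\beta,\beta)$--Gromov--Hausdorff close} to $X$ if some correspondence satisfies $|d_X(x,x')-d_S(s,s')|\leq2\xi\beta$ whenever one of these two distances is at most $\beta$. Such a correspondence meets the hypothesis of Theorem~\ref{thm:latschev} with $D=(1+2\xi)\beta$. Hence $\Ri_\beta(S)\simeq X$, which is \cite[Theorem B]{KMT}.

Taking instead $S=X$, the diagonal correspondence and $D=\beta$ gives Hausmann's theorem, $\Ri_\beta(X)\simeq X$, for all $0<\beta<\Delta(X)$. Finally, let $X'$ be a second compact geodesic space with curvature $\leq\kappa$ that is $(\xi\beta,\beta)$--Gromov--Hausdorff close to $X$, where $(1+2\xi)\beta<\min\{\Delta(X),\Delta(X')\}$. The two statements together give $X\simeq\Ri_\beta(X')\simeq X'$, which is \cite[Theorem C]{KMT}.

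\end{document}
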